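\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\kac}{\mathrm{Kac}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Ups}{\Upsilon}

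\begin{document}
\begin{center}
{\Large\bf The Kac exact sequence for arbitrary pairs of closed subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine all pairs of closed subgroups $G_1,G_2$ of a second countable locally compact group $G$ for which the Kac exact sequence holds with arbitrary Polish coefficients. They are the pairs for which a simplicial complex of cosets is acyclic. When $G_1G_2$ has positive measure, we show that Borel cochains and almost everywhere defined cochains give the same Kac cohomology, and we compute the obstruction to exactness by a spectral sequence. Examples come from Poisson--Lie groups, spheres and adeles.
\end{abstract}

\section{Introduction}

An exact factorization $G=G_1G_2$ of a finite group gives rise, by a construction of G.~Kac \cite{Kac}, to a family of finite quantum groups, indexed by a group of compatible pairs of $2$-cocycles. Kac placed this group in an \emph{exact sequence} whose other terms are cohomology groups of $G$, $G_1$ and $G_2$. Vaes and Vainerman \cite{VV} carried the construction over to locally compact quantum groups. Baaj, Skandalis and Vaes \cite{BSV} then proved the exact sequence, in all degrees and with coefficients in any Polish $G$-module, for \emph{matched pairs}. These are the pairs of closed subgroups such that
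\begin{itemize}
\item the intersection $G_1\cap G_2$ is trivial,
\item the complement of $G_1G_2$ is a null set.
\end{itemize}

The cochains of this theory are functions on grids of commuting squares $sg=ht$, with $g,h\in G_1$ and $s,t\in G_2$. Such squares form a double groupoid for any two subgroups, and natural examples violate the conditions above. For the symplectic double groupoid of a Poisson--Lie group \cite{LW}, the set $G_1G_2$ is open, but need not be dense. For the $ax+b$ group over the full ring of adeles, it is a null set. The purpose of this paper is to remove both conditions and to find the exact range of validity of the Kac sequence.

The answer is given by the simplicial complex $N$ whose vertices are the points of $G/G_2$ and whose simplices are the finite subsets of the translates of $G_1G_2/G_2$. This complex and its integral homology do not involve the topology of $G$. We prove the following.
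\begin{itemize}
\item For arbitrary closed subgroups, \emph{the Kac sequence, defined with Borel cochains, holds for all Polish $G$-modules if and only if $N$ is acyclic} (Theorem \ref{thm.main}).
\item If $G_1G_2$ has positive measure, the cochains can also be taken almost everywhere, as in \cite{BSV}, and the cohomology does not change (Theorem \ref{thm.ae}). For a matched pair, $N$ is a simplex. So, the exact sequence of \cite{BSV} is a special case of these two theorems.
\item If $G_1G_2$ has positive measure, the homology groups of $N$ are countable discrete $G$-modules. They determine the first obstruction to exactness and, for divisible coefficients such as the circle group, a spectral sequence converging to all the obstructions (Theorem \ref{thm.spectral}).
\end{itemize}
Section \ref{sec.groupoids} gives a version of the first result for locally compact groupoids. In Section \ref{sec.examples}, we show that the sequence holds for $\SU(p,q)\subset\SL_{p+q}(\C)$ and for the adeles, and that it can first fail in any prescribed positive degree, even if $G_1\cap G_2$ is trivial and $G_1G_2$ is open. Our results are cohomological: we do not construct quantum groups from pairs that are not matched.

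The bicomplex and the comparison map used below are those of \cite{BSV}. The complex $N$ is the Dowker complex \cite{Dowker} of the relation ``two cosets meet'', and Lemma \ref{lem.dowker} is a form of Dowker's theorem, see also \cite{BrS}. Related complexes of cosets were studied by Abels and Holz \cite{AH}. The passage from acyclicity to the vanishing of Borel cohomology, which we need in Lemma \ref{lem.contraction}, appears for $\sigma$-compact semi-simplicial spaces in work of Bader, Bader, Bader and Sauer \cite[Section 4]{BBBS}. The new ingredients are a converse for Polish modules (Lemma \ref{lem.detect}), which uses norms in the style of Graev \cite{Graev}, and the measure theory of $N$ in Section \ref{sec.positive}.

On the algebraic side, Kac sequences are known for exact factorizations of groupoids \cite{AN} and for Hopf algebras \cite{GM,Sch}. The bicomplex of an exact factorization is studied further in \cite{GaM,MS}. For the cohomology and homotopy theory of double groupoids, we refer to \cite{CHR,OT}.

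\section{Preliminaries}

Locally compact spaces are Hausdorff and second countable throughout, and $\T=\R/\Z$. A \emph{Polish $G$-module} is a Polish abelian group with a continuous action of $G$ by automorphisms. For a standard Borel space $S$, we write $\cF(S,A)$ for the group of Borel maps $S\to A$. If $S$ carries a measure class, $\cN(S,A)$ is the subgroup of \emph{null} maps, those vanishing almost everywhere, and $\rL(S,A)=\cF(S,A)/\cN(S,A)$. A homogeneous space of a locally compact group has a unique non-zero quasi-invariant measure class. Its null sets are those whose inverse image in the group is Haar null.

The measurable cohomology $H(G,A)$ is computed by the equivariant Borel maps $G^{n+1}\to A$, with the usual coboundary. We use the following results of Moore \cite{Moore}. Dividing by null maps does not change $H(G,A)$. With convergence in measure and the action $(v\cdot F)(x)=v\cdot F(v^{-1}x)$, the group $\rL(G,A)$ is a Polish $G$-module, containing $A$ as the closed submodule of constant functions. A Borel map $S\times G\to A$ defines a Borel map $S\to\rL(G,A)$.

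We also use three selection theorems, see \cite{FM} and \cite[12.17 and 18.7]{Kechris}.
\begin{itemize}
\item[(S1)] A continuous surjection of compact metrizable spaces has a Borel section.
\item[(S2)] A continuous surjective homomorphism of Polish groups has a Borel section.
\item[(S3)] Let $Z,Z'$ be standard Borel spaces and $\nu$ a probability measure on $Z'$. A Borel set $R\subset Z\times Z'$ with $\nu(R_z)>0$ for all $z\in Z$ contains the graph of a Borel map $Z\to Z'$.
\end{itemize}

Let $S$ be a $\sigma$-compact metrizable space and $\Z[S]$ the free abelian group on $S$. The space of \emph{words}
$$W(S)=\bigsqcup_{m\geq0}(S\times\{\pm1\})^m$$
is $\sigma$-compact and metrizable, and it maps onto $\Z[S]$ by taking the signed sum of the letters. Fix a Borel linear order on $S$. Every element of $\Z[S]$ has a unique word with non-decreasing letters and without cancellation. These reduced words form a Borel set and reduction is a Borel map. So, $\Z[S]$ is a standard Borel group, and a Borel map from $S$ to a standard Borel abelian group extends to a Borel homomorphism on $\Z[S]$.

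\begin{definition}
A homomorphism $\Z[S]\to\Z[S']$ is \emph{elementary} if its restriction to $S$ lifts to a continuous map $S\to W(S')$. A \emph{$\sigma$-compact complex} is a chain complex $C_n=\Z[S_n]$, $n\geq0$, where the $S_n$ are $\sigma$-compact and metrizable and the boundary maps $\partial$ are elementary. It is a \emph{free $G$-complex} if moreover $S_n=G\times T_n$ with $T_n$ locally compact, and $\partial$ commutes with left translations.
\end{definition}

The homology $H_n(C)$ is always meant in the algebraic sense. We write $\cF(C,A)$ for the cochain complex $(\cF(S_n,A))_n$, and $\cF(C,A)^G$ for its subcomplex of equivariant cochains. The mapping cone of an elementary chain map is again a $\sigma$-compact complex.

\begin{lemma}\label{lem.contraction}
Let $C$ be a $\sigma$-compact complex.
\begin{enumerate}
\item The group $\partial C_{k+1}$ is a Borel subset of $C_k$, over which $\partial$ has a Borel section.
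\item If $H_k(C)=0$ for $k\leq n$, there are Borel homomorphisms $h_k:C_k\to C_{k+1}$, $k\leq n$, such that $\partial h_k+h_{k-1}\partial=1$. For a free $G$-complex, they can be chosen equivariant.
\item Let $C'\to C$ be an elementary chain map inducing an isomorphism in homology. For any standard Borel space $Z$ and Polish abelian group $A$, the map $(\cF(Z\times S_n,A))_n\to(\cF(Z\times S'_n,A))_n$ is a cohomology isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Two words of given lengths and signs represent the same chain if and only if one of finitely many systems of equalities between their letters holds. This is a closed condition. Hence, the pairs $(w,w')\in W(S_k)\times W(S_{k+1})$ such that $w$ represents the boundary of $w'$ form a closed set, which is a countable union of compact sets. Apply (S1) to the first projection of each of them, and use for every $w$ the first section that is defined at $w$. This proves 1.

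Put $h_{-1}=0$ and suppose that $h_{k-1}$ is defined. For $s\in S_k$, the chain $s-h_{k-1}\partial s$ is a cycle, hence a boundary. Let $h_k(s)$ be its image under the section. For a free $G$-complex, do this for $s\in\{e\}\times T_k$ only, and extend by equivariance. This proves 2. Applying 2 to the mapping cone gives 3.
\end{proof}

\section{The Kac bicomplex and the coset complex}\label{sec.bicomplex}

Fix closed subgroups $G_1,G_2$ of a locally compact group $G$, without any further assumption. Put $X=G/G_2$ and $Y=G/G_1$.

\subsection{The Kac bicomplex}

Following \cite{BSV}, let $\Ups_{pq}$ be the space of matrices $(x_{ij})$, $0\leq i\leq p$, $0\leq j\leq q$, over $G$, such that every row lies in one left coset of $G_2$ and every column lies in one left coset of $G_1$. The group $G$ acts by left multiplication and $\Ups_{pq}\cong G\times\Gamma_{pq}$, where $\Gamma_{pq}$ is the closed subset given by $x_{00}=e$. Taking quotients of adjacent entries, we view $\Gamma_{pq}$ as the space of $p\times q$ grids of commuting squares. In particular, $\Gamma_{p0}=G_1^p$ and $\Gamma_{0q}=G_2^q$.

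Let $\partial^{\mathrm h}$ be the alternating sum of the maps that delete a column, and $\partial^{\mathrm v}$ the alternating sum of the maps that delete a row. We get a free $G$-complex $P$ with
$$P_n=\bigoplus_{p+q=n}\Z[\Ups_{pq}]\;,\qquad \partial=\partial^{\mathrm h}+(-1)^q\partial^{\mathrm v}\quad\text{on}\;\;\Z[\Ups_{pq}]\;.$$
Put $D(A)=\cF(P,A)^G$, so that $D^n(A)=\bigoplus_{p+q=n}\cF(\Gamma_{pq},A)$. Its cohomology is denoted by $H(\Gamma,A)$. Keeping only the components with $q=0$ and with $p=0$ defines a cochain map
$$J:D^n(A)\to\cF(G_1^n,A)\oplus\cF(G_2^n,A)\;,$$
which is the diagonal map for $n=0$.

\begin{definition}
The \emph{Kac cohomology} $H(\kac,A)$ of $G_1,G_2\subset G$ is the cohomology of the mapping cone of $J$, whose term of degree $n$ is $D^{n+1}(A)\oplus\cF(G_1^n,A)\oplus\cF(G_2^n,A)$.
\end{definition}

This is Definition 4.3 of \cite{BSV}, with Borel cochains in place of their classes. Since $J$ is surjective in positive degrees, $H^n(\kac,A)$ is, for $n\geq2$, the cohomology in total degree $n+1$ of the bicomplex $(\cF(\Gamma_{pq},A))_{p,q\geq1}$. So, $H^2(\kac,\T)$ is the group of compatible pairs of $2$-cocycles modulo the trivial ones. By construction, there is an exact sequence
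\begin{equation}\label{eq.cone}
\cdots\to H^n(\Gamma,A)\to H^n(G_1,A)\oplus H^n(G_2,A)\to H^n(\kac,A)\to H^{n+1}(\Gamma,A)\to\cdots
\end{equation}

Let $Q_n=\Z[G^{n+1}]$ be the homogeneous bar complex. The shuffle map of Eilenberg and Mac Lane is the elementary equivariant chain map
$$\nabla:P\to Q\;,\qquad\nabla\bigl((x_{ij})\bigr)=\sum_\gamma\pm\,(x_{\gamma(0)},\ldots,x_{\gamma(p+q)})\;.$$
Here $\gamma$ runs through the monotone lattice paths from $(0,0)$ to $(p,q)$, and the sign is the parity of the number of squares above $\gamma$. Its transpose $I:\cF(Q,A)^G\to D(A)$ is the comparison map in Proposition 4.1 of \cite{BSV}. The composition $JI$ is restriction to the two subgroups.

\begin{definition}\label{def.holds}
We say that \emph{the Kac sequence holds} for $A$ if $I:H^n(G,A)\to H^n(\Gamma,A)$ is an isomorphism for all $n$, so that \eqref{eq.cone} becomes the exact sequence
\begin{equation}\label{eq.Kac}
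\begin{split}
0\to A^G\to A^{G_1}\oplus A^{G_2}\to H^0(\kac,A)\to H^1(G,A)\to\cdots\hspace{2.5cm}\\
\cdots\to H^n(G,A)\to H^n(G_1,A)\oplus H^n(G_2,A)\to H^n(\kac,A)\to H^{n+1}(G,A)\to\cdots
\end{split}
\end{equation}
\end{definition}

By the five lemma, it is equivalent to ask that the connecting maps of \eqref{eq.cone} can be lifted through $I$ in such a way that \eqref{eq.Kac} is exact.

\subsection{The coset complex}

For $a\in X$ and $b\in Y$, put
$$U_b=\{a'\in X\mid a'\cap b\neq\emptyset\}\qquad\text{and}\qquad V_a=\{b'\in Y\mid a\cap b'\neq\emptyset\}\;.$$
So, $U_{xG_1}=xG_1G_2/G_2$.

\begin{definition}
The \emph{coset complex} $N$ is the simplicial complex with vertex set $X$ whose simplices are the non-empty finite subsets of the sets $U_b$, $b\in Y$. We call $N$ \emph{acyclic} if its reduced integral homology $\Ht_n(N)$ vanishes for all $n$.
\end{definition}

We compute homology with ordered chains. Put $N_p=\bigcup_bU_b^{p+1}\subset X^{p+1}$. This set is the image of the continuous map
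$$\pi:\Ups_{p0}\to X^{p+1}\;,\qquad\pi(x_0,\ldots,x_p)=(x_0G_2,\ldots,x_pG_2)\;.$$
Hence, $\Z[N]:=(\Z[N_p])_p$ is a $\sigma$-compact complex. Extending $\pi$ by zero for $q>0$, we get an equivariant chain map $\pi:P\to\Z[N]$.

\begin{lemma}\label{lem.dowker}
The map $\pi$ is a homology isomorphism. The mapping cone $C^\nabla$ of $\nabla$ is a free $G$-complex with $H_0(C^\nabla)=0$ and $H_{n+1}(C^\nabla)\cong\Ht_n(N)$, equivariantly, for $n\geq0$.
\end{lemma}
\begin{proof}
An element of $\Ups_{pq}$ is a list of $q+1$ elements of $\Ups_{p0}$ with the same image in $N_p$. For fixed $p$, the complex $(\Z[\Ups_{pq}])_q$ is thus the direct sum, over $a\in N_p$, of the chain complexes of the full simplices on the non-empty sets $\pi^{-1}(a)$. So, it resolves $\Z[N_p]$, and the first statement follows. The second follows from the first, because $Q$ resolves $\Z$ and $\nabla$ is the identity on $P_0=Q_0=\Z[G]$.
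\end{proof}

\section{The Kac exact sequence}

Define the \emph{obstruction groups} $\cO^n(A)=H^{n+1}(\cF(C^\nabla,A)^G)$ for $n\geq0$. They fit into an exact sequence
\begin{equation}\label{eq.obstruction}
0\to H^0(G,A)\to\cdots\to H^n(G,A)\xrightarrow{\;I\;}H^n(\Gamma,A)\to\cO^n(A)\to H^{n+1}(G,A)\to\cdots
\end{equation}
So, the Kac sequence holds for $A$ exactly when all $\cO^n(A)$ vanish.

\begin{theorem}\label{thm.main}
Let $G_1,G_2$ be closed subgroups of a locally compact group $G$. The Kac sequence holds for all Polish $G$-modules if and only if the coset complex $N$ is acyclic. More precisely, we have the following for every $n\geq0$.
\begin{enumerate}
\item If $\Ht_k(N)=0$ for $k\leq n$, then $\cO^k(A)=0$ for $k\leq n$ and all Polish $G$-modules $A$. So, $I$ is bijective in degrees at most $n$ and injective in degree $n+1$.
\item If $\cO^n(A)=\cO^{n+1}(A)=0$ for all Polish $G$-modules $A$, then $\Ht_n(N)=0$.
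\end{enumerate}
\end{theorem}
\begin{proof}
In case 1, Lemma \ref{lem.dowker} gives $H_k(C^\nabla)=0$ for $k\leq n+1$. Take equivariant Borel maps $h_k$ as in Lemma \ref{lem.contraction}. An equivariant cocycle $F$ of degree $k\leq n+1$ is then the coboundary of $Fh_{k-1}$. Statement 2 follows by applying the next lemma to $C^\nabla$.
\end{proof}

The difficulty in 2 is that the boundaries need not be closed in any useful topology, so that a homology class may be invisible to all Polish valued cocycles. We show that it then produces a cohomology class one degree higher.

\begin{lemma}\label{lem.detect}
Let $C$ be a free $G$-complex with $H_n(C)\neq0$. There is a Polish $G$-module $A$ such that $\cF(C,A)^G$ has non-zero cohomology in degree $n$ or in degree $n+1$.
\end{lemma}
\begin{proof}
Let $z\in C_n$ be a cycle that is not a boundary. Choose a compatible metric $\rho$ on $S_n$ and compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $S_{n+1}$. Let $k,\lambda\geq1$ be integers. To a decomposition
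$$c=\sum_i(s_i-t_i)+\sum_{l=1}^j\varepsilon_l\,\partial\sigma_l\qquad(s_i,t_i\in S_n,\;\;\sigma_l\in K_k,\;\;\varepsilon_l=\pm1)$$
of $c\in C_n$, we assign the cost $\lambda\sum_i\rho(s_i,t_i)+j/k$. Let $\|c\|_{k,\lambda}$ be the infimum of the set consisting of $1$ and the costs of all decompositions of $c$. This is a symmetric, subadditive function on $C_n$ that vanishes at $0$.

We claim that for every $k$, there is a $\lambda$ with $\|z\|_{k,\lambda}=1$. Otherwise, we find for every $\lambda$ a decomposition of $z$ with $j<k$ and $\sum_i\rho(s_i,t_i)<1/\lambda$. Along a subsequence, $j$ and the signs $\varepsilon_l$ are constant and every $\sigma_l$ converges to some $\tau_l\in K_k$. Let $\varphi:S_n\to\R$ be a Lipschitz function, extended additively to $C_n$. Then
$$\Bigl|\varphi\Bigl(z-\sum_l\varepsilon_l\,\partial\sigma_l\Bigr)\Bigr|\leq\operatorname{Lip}(\varphi)/\lambda\;.$$
As $\varphi\circ\partial$ is continuous on $S_{n+1}$, we get $\varphi(z-\sum_l\varepsilon_l\partial\tau_l)=0$. Lipschitz functions take arbitrary values on a finite set. Hence, $z=\sum_l\varepsilon_l\partial\tau_l$. This contradiction proves the claim.

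Fix such a $\lambda$ for every $k$. Let $f_k:C_n\to A_k$ be the Hausdorff completion for $\|\cdot\|_{k,\lambda}$. The map $f_k$ is Lipschitz on the separable space $S_n$, so that $A_k$ is a Polish group. We have
\begin{equation}\label{eq.norms}
\|f_k(z)\|=1\qquad\text{and}\qquad\|f_k(\partial\sigma)\|\leq1/k\quad\text{for}\;\;\sigma\in K_k\;.
\end{equation}
Let $B=\prod_kA_k$. Let $B_0$ be the group of sequences in $B$ whose norms tend to zero, equipped with the supremum norm. Both groups are Polish and the inclusion $B_0\to B$ is continuous. The homomorphism $f=(f_k):C_n\to B$ is continuous on $S_n$. By \eqref{eq.norms}, we have $f(z)\notin B_0$, while $f\partial$ maps $S_{n+1}$ into $B_0$. The latter map is continuous into $B_0$, because $\|f_k\partial\|\to0$ locally uniformly.

Let $\cC(G,B)$ and $\cC(G,B_0)$ be the groups of continuous functions, with the compact-open topology. They are Polish $G$-modules under left translation. The formula
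$$F(s)(x)=f(x^{-1}\cdot s)$$
defines a continuous equivariant map $F:S_n\to\cC(G,B)$. Its coboundary $F\partial$ is a continuous equivariant cocycle with values in $\cC(G,B_0)$. If this cocycle is non-trivial, we take $A=\cC(G,B_0)$. Otherwise, $F\partial=F_0\partial$ for an equivariant Borel map $F_0:S_n\to\cC(G,B_0)$. Then $F-F_0$ is an equivariant $n$-cocycle with values in $\cC(G,B)$. It does not vanish on $z$, since $F(z)(e)\notin B_0$ and $F_0(z)(e)\in B_0$. Coboundaries vanish on cycles, so we can take $A=\cC(G,B)$.
\end{proof}

\begin{corollary}\label{cor.simplex}
Suppose that any $m$ left translates of $G_2G_1$ have a common point. Then $I$ is bijective in degrees at most $m-2$ and injective in degree $m-1$. This applies if $G$ is compact and $G_1G_2$ has normalized Haar measure greater than $1-1/m$.

In particular, whatever $G_1\cap G_2$ is, the Kac sequence holds for all Polish $G$-modules if $G_1G_2$ is conull or contains a dense open set.
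\end{corollary}
\begin{proof}
We have $xG_2\in U_{yG_1}$ if and only if $y\in xG_2G_1$. So, any $m$ vertices span a simplex of $N$, and $\Ht_k(N)=0$ for $k\leq m-2$. The other statements follow because $G_2G_1=(G_1G_2)^{-1}$.
\end{proof}

\begin{remark}
Both degrees are needed in Theorem \ref{thm.main}.2. Take $G=\R$, $G_1=\Z$ and $G_2=\sqrt2\,\Z$. Then $N$ is not connected. But $G_1+G_2$ is dense and Borel $1$-cocycles on $G$ are continuous. So, $I$ is bijective in degree $0$ and injective in degree $1$, which means that $\cO^0(A)=0$ for all $A$. By Corollary \ref{cor.exactrange} below, this cannot happen when $G_1G_2$ has positive measure.
\end{remark}

\section{Pairs of positive measure and isomorphism with measurable Kac cohomology}\label{sec.positive}

In this section and the next one, we suppose that \emph{$G_1G_2$ has positive Haar measure}. This set may have empty interior, see \cite{BSV2}. The following lemma is a substitute for openness.

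\begin{lemma}\label{lem.density}
A finite intersection of sets $U_b$ is either empty or non-null in $X$. A finite intersection of sets $V_a$ is either empty or non-null in $Y$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to treat the $U_b$. After a translation, we may suppose that $U_{b_0}\cap\cdots\cap U_{b_q}$ contains the coset $G_2$. Then $b_j=s_jG_1$ with $s_j\in G_2$. Writing $E=G_1G_2$, we have to show that $\bigcap_js_jE$ is non-null.

Let $\mu_m$ be the normalized restrictions of Haar measure to a sequence of compact neighborhoods shrinking to $e$. Put
$$\psi_m(x)=\mu_m\{v\in G\mid xv\in E\}\;.$$
Then $\psi_m\to1_E$ locally in $L^1$. Passing to a subsequence, the Borel set $E'=\{x\in E\mid\psi_m(x)\to1\}$ is conull in $E$. The set $E$ is a homogeneous space of $G_1\times G_2$, on which Haar measure is non-zero and quasi-invariant. So, $gs\in E'$ for almost all $(g,s)\in G_1\times G_2$. Since $\psi_m(gx)=\psi_m(x)$ for $g\in G_1$, it follows that almost all $s\in G_2$ belong to $E'$.

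Choose $s\in G_2$ with $s_j^{-1}s\in E'$ for all $j$. For large $m$, each of the $q+1$ sets $\{v\mid sv\in s_jE\}$ has $\mu_m$-measure greater than $1-1/(q+1)$. Hence, their intersection is non-null.
\end{proof}

For $Y'\subset Y$, let $N(Y')\subset N$ be the union of the full simplices on the sets $U_b$, $b\in Y'$.

\begin{lemma}\label{lem.countable}
The groups $H_q(N)$ are countable and $G$ acts on them with open stabilizers. There is a countable set $Y_0\subset Y$ such that $N(Y_0)\subset N$ is a homology isomorphism and $N_p\setminus N(Y_0)_p$ is null in $X^{p+1}$ for all $p$.
\end{lemma}
\begin{proof}
We first show that $H_q(N(Y'))$ is countable for every $Y'\subset Y$. A class $c$ in this group is of the form $[a_*\zeta]$, where $\zeta$ is a cycle in a simplicial complex $\Sigma$ with vertices $1,\ldots,m$, and $a=(a_1,\ldots,a_m)$ is a simplicial map $\Sigma\to N(Y')$. For every simplex $\alpha$ of $\Sigma$, choose $b(\alpha)\in Y'$ with $a(\alpha)\subset U_{b(\alpha)}$. The set
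$$\Pi_c=\prod_{i=1}^m\;\bigcap_{\alpha\ni i}U_{b(\alpha)}\;\subset\;X^m$$
contains $a$. By Lemma \ref{lem.density}, it is non-null. Every $a'\in\Pi_c$ is a simplicial map $\Sigma\to N(Y')$ contiguous to $a$, so that $[a'_*\zeta]=c$. Distinct classes with the same $(\Sigma,\zeta)$ thus have disjoint non-null sets $\Pi_c$, and there are at most countably many of them. As there are countably many pairs $(\Sigma,\zeta)$, the group is countable.

The stabilizer of a class in $H_q(N)$ is a Borel subgroup of $G$, by Lemma \ref{lem.contraction}.1. It has countable index. So, it has positive measure and is open by the Steinhaus theorem.

Let $\nu$ be a quasi-invariant probability measure on $Y$. For every $a\in N_p$, the set $\bigcap_iV_{a_i}$ is non-null, so that $\nu^{\mathbb N}$-almost every sequence in $Y$ meets it. By the Fubini theorem, there is a countable $Y_1\subset Y$ with $N_p\setminus N(Y_1)_p$ null for all $p$. Enlarge $Y_1$ so that $N(Y_1)$ carries representatives of all homology classes of $N$. Given a countable $Y_k$, the kernel of $H_*(N(Y_k))\to H_*(N)$ is countable. It is therefore killed in $N(Y_{k+1})$ for some countable $Y_{k+1}\supset Y_k$. Take $Y_0=\bigcup_{k\geq1}Y_k$.
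\end{proof}

We now put a measure class on $\Ups_{pq}$. Write $G_0=G_1\cap G_2$. If $a\in X$ and $b\in Y$ meet, $a\cap b$ is a left coset of $G_0$. A Borel section of $G\to G/G_0$ thus gives an identification
\begin{equation}\label{eq.coordinates}
\Ups_{pq}\cong\{(a,b)\in X^{p+1}\times Y^{q+1}\mid a_i\cap b_j\neq\emptyset\;\;\text{for all}\;i,j\}\times G_0^{(p+1)(q+1)}\;.
\end{equation}
We use the restriction of the product measure class. It is $G$-invariant and independent of the section. The face maps are coordinate projections, so that they pull null sets back to null sets. A subset of $\Gamma_{pq}$ is called null if its $G$-saturation is null.

On a coset $b\cong U_b\times G_0$, the product class is non-zero and invariant under the stabilizer of $b$. So, it is the Haar class, and $\Gamma_{p0}=G_1^p$ gets its Haar class. The same holds for $\Gamma_{0q}=G_2^q$. For a matched pair, the maps $G_1\to X$ and $G_2\to Y$ are measure class isomorphisms. Then our class on $\Gamma_{pq}$ is the one read off from the first column and the first row, which is the class in Remark 3.4 of \cite{BSV}.

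\begin{theorem}\label{thm.ae}
Suppose that $G_1G_2$ has positive measure, and let $A$ be a Polish $G$-module. Replacing $\cF(\Gamma_{pq},A)$ by $\rL(\Gamma_{pq},A)$ changes neither $H(\Gamma,A)$ nor $H(\kac,A)$: the quotient maps induce isomorphisms.
\end{theorem}
\begin{proof}
By Moore's theorem for $G_1$ and $G_2$, the sequence \eqref{eq.cone} and the five lemma, it suffices to treat $H(\Gamma,A)$. So, we have to show that the complex $D_0(A)=\cN(P,A)^G$ of equivariant null cochains has no cohomology.

We first show that the inclusion $A\subset\rL(G,A)$ induces the zero map on $H^n(D_0(A))$. Let $F$ be a cocycle in $D_0^n(A)$. By Lemma \ref{lem.null} below, $F=F'\partial$ for a null Borel cochain $F'$ that need not be equivariant. For a matrix $\xi$, put
$$\widehat{F'}(\xi)(x)=x\cdot F'(x^{-1}\xi)\qquad(x\in G)\;.$$
Then $\widehat{F'}$ is an equivariant Borel cochain with values in $\rL(G,A)$. It is null by the Fubini theorem and the invariance of the measure class. Since $F$ is equivariant, the coboundary of $\widehat{F'}$ is the image of $F$.

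Put $A'=\rL(G,A)/A$. By (S2), the quotient map has a Borel section, which we can take to send $0$ to $0$. Lifting functions on $\Gamma_{pq}$ by this section, we see that
$$0\to D_0(A)\to D_0(\rL(G,A))\to D_0(A')\to0$$
is exact. Hence, $H^{n-1}(D_0(A'))\to H^n(D_0(A))$ is surjective for all $n\geq0$, where $H^{-1}=0$. Induction on $n$, for all modules at once, finishes the proof.
\end{proof}

\begin{lemma}\label{lem.null}
For every Polish abelian group $A$, the complex $\cN(P,A)$ has no cohomology.
\end{lemma}
\begin{proof}
We start with a general observation. Let $Z,Z'$ be standard probability spaces and $R\subset Z\times Z'$ a Borel set all of whose sections $R_z$ are non-null. Put $R^{[q]}=\{(z,w_0,\ldots,w_q)\mid w_j\in R_z\}$. Then
\begin{equation}\label{eq.descent}
0\to\cN(Z,A)\to\cN(R^{[0]},A)\to\cN(R^{[1]},A)\to\cdots
\end{equation}
is exact. Indeed, let $F$ be a null cocycle on $R^{[q]}$. Call $(z,w)\in R$ good if $F(z,w,\cdot)$ vanishes almost everywhere on $R_z^q$. The good pairs form a Borel set, and for almost all $z$, almost all $w\in R_z$ are good. Apply (S3) to the set of good pairs, enlarged by the whole of $R_z$ for the exceptional $z$. We get a Borel map $z\mapsto w(z)\in R_z$ with $(z,w(z))$ good for almost all $z$. The function $F(z,w(z),w_1,\ldots,w_q)$ is null and its coboundary is $F$.

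Take $Z=N_p$, $Z'=Y\times G_0^{p+1}$ and $R=\Ups_{p0}$, using \eqref{eq.coordinates}. The sections are non-null by Lemma \ref{lem.density}, and $R^{[q]}=\Ups_{pq}$. So, \eqref{eq.descent} shows that $\cN(\Z[N],A)\to\cN(P,A)$ is a cohomology isomorphism.

Take $Y_0$ as in Lemma \ref{lem.countable}. The restriction map
$$\cN(\Z[N],A)\to\cN(\Z[N(Y_0)],A)$$
is surjective. Since $N_p\setminus N(Y_0)_p$ is null, its kernel consists of \emph{all} Borel cochains vanishing on $N(Y_0)$. This kernel has no cohomology, by Lemma \ref{lem.contraction}.3 applied to the $\sigma$-compact complexes $\Z[N(Y_0)]\subset\Z[N]$.

It remains to treat $\cN(\Z[N(Y_0)],A)$. Consider the \v{C}ech bicomplex
$$\prod_{b_0,\ldots,b_q\in Y_0}\cN\bigl((U_{b_0}\cap\cdots\cap U_{b_q})^{p+1},A\bigr)\qquad(p,q\geq0)\;.$$
For fixed $p$, it resolves $\cN(N(Y_0)_p,A)$. A contraction is obtained by inserting, at a point $a\in N(Y_0)_p$, the first $b$ in an enumeration of $Y_0$ with $a\in U_b^{p+1}$. For fixed $q$, the bicomplex is exact: each intersection is empty or non-null, and in the second case we apply \eqref{eq.descent} with $Z$ a point. Hence, $\cN(\Z[N(Y_0)],A)$ has no cohomology.
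\end{proof}

\begin{remark}
For a matched pair, Theorem \ref{thm.ae} identifies $H(\kac,A)$ with the Kac cohomology of \cite{BSV}, and Corollary \ref{cor.simplex} gives back Corollary 4.5 of that paper. It also follows that every cocycle bicrossed product of $G_1$ and $G_2$ can be defined by a pair of Borel $2$-cocycles that satisfy the cocycle relations at \emph{every} point of $\Gamma_{31}$, $\Gamma_{22}$ and $\Gamma_{13}$.
\end{remark}

\section{Computation of the obstruction groups}

The sequences \eqref{eq.cone} and \eqref{eq.obstruction} are exact for all pairs. They replace the Kac sequence once the groups $\cO^n(A)$ are known. By Lemma \ref{lem.countable}, the group $\Hom(\Ht_q(N),A)$, with pointwise convergence and the action $(v\cdot\varphi)(c)=v\cdot\varphi(v^{-1}c)$, is a Polish $G$-module.

\begin{theorem}\label{thm.spectral}
Suppose that $G_1G_2$ has positive measure, and let $A$ be a Polish $G$-module.
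\begin{enumerate}
\item If $\Ht_q(N)=0$ for $q<n$, then $\cO^n(A)\cong\Hom(\Ht_n(N),A)^G$.
\item If $A$ is divisible, or if all $\Ht_q(N)$ are free abelian, there is a first quadrant spectral sequence
$$E_2^{k,q}=H^k\bigl(G,\Hom(\Ht_q(N),A)\bigr)\;\Longrightarrow\;\cO^{k+q}(A)\;.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Write $C=C^\nabla$ and $C_r=\Z[S_r]$, with $S_r=G\times T_r$. Consider the bicomplex of equivariant Borel maps $G^{k+1}\times S_r\to A$. For fixed $r$, it resolves $\cF(S_r,A)^G$: a contraction is given by inserting the $G$-coordinate of the point of $S_r$. So, its total cohomology is that of $\cF(C,A)^G$.

For fixed $k$, setting the first group variable equal to $e$ identifies the bicomplex with $(\cF(G^k\times S_r,A))_r$. The groups $H_r(C)$ are countable. Choosing a countable free resolution of each of them, we find a complex $C'$ of countable free abelian groups and a homology isomorphism $C'\to C$. We give the bases of $C'$ the discrete topology, so that all maps are elementary. By Lemma \ref{lem.contraction}.3, the cohomology for fixed $k$ is that of $\Hom(C',\cF(G^k,A))$. The universal coefficient theorem shows that in degree $r$, it is an extension of
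$$\Hom\bigl(H_r(C),\cF(G^k,A)\bigr)=\cF\bigl(G^k,\Hom(H_r(C),A)\bigr)$$
by $\Ext(H_{r-1}(C),\cF(G^k,A))$. The quotient map is evaluation on cycles. It therefore intertwines the differential in $k$ with the group coboundary for the module $\Hom(H_r(C),A)$.

Recall that $H_0(C)=0$ and $H_r(C)=\Ht_{r-1}(N)$. In case 2, all $\Ext$ groups vanish; observe that $\cF(G^k,A)$ is divisible if $A$ is, by (S2). The spectral sequence of the bicomplex, with $q=r-1$, is the required one. In case 1, its first page vanishes for $r\leq n$, and the $\Ext$ group vanishes for $r=n+1$. So, the total cohomology in degree $n+1$ is $H^0(G,\Hom(\Ht_n(N),A))$.
\end{proof}

\begin{corollary}\label{cor.exactrange}
Suppose that $G_1G_2$ has positive measure, and let $n\geq0$. The following are equivalent.
\begin{enumerate}
\item $\Ht_k(N)=0$ for $k\leq n$.
\item For all Polish $G$-modules, $I$ is bijective in degrees at most $n$ and injective in degree $n+1$.
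\item The previous statement holds for the single module $\cC(G,\T)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm.main}, only $3\Rightarrow1$ is left. Let $k$ be minimal with $\Ht_k(N)\neq0$, and let $\chi$ be a non-trivial character of this group. Sending $c$ to the function $x\mapsto\chi(x^{-1}c)$ defines a non-zero element of $\Hom(\Ht_k(N),\cC(G,\T))^G\cong\cO^k(\cC(G,\T))$. By \eqref{eq.obstruction} and 3, we have $k>n$.
\end{proof}

\section{Groupoids}\label{sec.groupoids}

Let now $G$ be a locally compact groupoid, and let $G_1,G_2$ be closed subgroupoids containing the unit space $G^{(0)}$. A \emph{Borel $G$-module} is a standard Borel bundle of abelian groups $A=(A^u)_{u\in G^{(0)}}$, with Borel group operations and a Borel action of $G$ by isomorphisms.

The definitions of Section \ref{sec.bicomplex} keep their meaning, if we require that all entries of a matrix or tuple have the same range $u$, and that a cochain takes its value there in $A^u$. The space $\Gamma_{pq}$ consists of the matrices for which $x_{00}$ is a unit. For every unit $u$, we get a coset complex $N^u$. Its vertices are the cosets $xG_2$ with range $u$, and its simplices are the finite families that meet a common coset $yG_1$.

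\begin{theorem}
The Kac sequence holds for all Borel $G$-modules if and only if $N^u$ is acyclic for all $u\in G^{(0)}$.
\end{theorem}
\begin{proof}
The cone $C=C^\nabla$ is a $\sigma$-compact complex. It is the direct sum of the subcomplexes $C^u$ spanned by the generators with range $u$. The proof of Lemma \ref{lem.dowker} gives $H_0(C^u)=0$ and $H_{n+1}(C^u)\cong\Ht_n(N^u)$.

Suppose that all $N^u$ are acyclic. Every generator is uniquely a translate of a generator $s$ whose first entry is a unit. Define $h_k(s)$ for these $s$ as in Lemma \ref{lem.contraction}, discarding the terms whose range differs from that of $s$. This does not change the boundary of $h_k(s)$. Extending equivariantly, we get a Borel contraction of $C$. So, all obstruction groups vanish.

Conversely, suppose that they vanish. The bundles $M=(C^u_n)_u$ and $M_0=(\partial C^u_{n+1})_u$ are Borel $G$-modules, by Lemma \ref{lem.contraction}.1. The map $\partial$ is an $(n+1)$-cocycle with values in $M_0$. Hence, $\partial=r\partial$ for an equivariant Borel homomorphism $r:M\to M_0$. Then $1-r$ is an $n$-cocycle with values in $M$. It is a coboundary, so that it vanishes on cycles. Every cycle $z$ thus satisfies $z=r(z)\in M_0$.
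\end{proof}

If $G$ has a Haar system and $G_2G_1$ is conull in every range fibre, the argument of Corollary \ref{cor.simplex} shows that every $N^u$ is a simplex. This includes the exact factorizations of finite groupoids, for which the sequence is due to Andruskiewitsch and Natale \cite{AN}.

\section{Examples}\label{sec.examples}

For a connected Lie group $G$ with Lie algebra $\mathfrak g$ and maximal compact subgroup $K$, the results of Wigner \cite{Wigner} and van Est give $H(G,\Z)\cong H(BG,\Z)$ and $H(G,\R)\cong H(\mathfrak g,K,\R)$, see \cite[Section 7]{BSV}. Together with the sequence $0\to\Z\to\R\to\T\to0$, they yield the following well known values. For $\SL_2(\R)\cong\SU(1,1)$, the groups $H^n(\,\cdot\,,\T)$, $n=1,2,3,4$, are $0,\T,\Z,0$. For $\R$ and for the groups of upper triangular matrices with positive diagonal in $\SL_2(\R)$ and $\SL_2(\C)$, they vanish for $n\geq2$.

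\subsection{Open products that are not dense}

Let $p,q\geq1$ and $G=\SL_{p+q}(\C)$. Let $G_1=\SU(p,q)$ preserve the form $\eta=\operatorname{diag}(1_p,-1_q)$, and let $G_2$ be the group of upper triangular matrices with positive diagonal. The intersection is trivial and $G_1G_2$ is open. The space $\Gamma_{11}$ is the Lu--Weinstein double groupoid of $G_1$. The pair is not matched, because the first entry of $x^*\eta x$ is positive for all $x\in G_1G_2$.

As $G_1$ contains the compact diagonal torus, $G_1G_2$ is the inverse image of a non-empty open subset of the flag manifold. A finite set of flags can be moved into any such subset: move it into the open Bruhat cell, contract it towards a point by a diagonal matrix, and translate. So, $N$ is a simplex and \emph{the Kac sequence holds}.

Take $p=q=1$. Then $H^2(G,\T)=0$, and $H^3(G,\T)$ is an extension of $H^4(BG,\Z)=\Z$ by $H^3(G,\R)=\R$. Restriction maps $H^4(BG,\Z)$ isomorphically onto $H^4(BG_1,\Z)\cong H^3(G_1,\T)$. The Kac sequence thus gives
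$$0\to\T\to H^2(\kac,\T)\to\R\to0\;.$$

Next, let $n\geq1$ and $G=\SL_{n+1}(\R)$, with standard basis $e_0,\ldots,e_n$. Let $G_2$ be the stabilizer of the half-line through $e_0$. Let $G_1\cong\R^n$ consist of the elements that fix $e_1,\ldots,e_n$. Again, the intersection is trivial and $G_1G_2$ is open. Now $X$ is the sphere $S^n$ and the $U_b$ are the open hemispheres. The cover of $S^n$ by the $U_b$, and the cover of $N$ by the full simplices on the $U_b$, have the same nerve. In both, all non-empty finite intersections are contractible. By the nerve theorem, $N$ is homotopy equivalent to $S^n$. The connected group $G$ acts trivially on its homology. So, Theorem \ref{thm.spectral} gives
$$\cO^k(A)\cong H^{k-n}(G,A)\;,$$
and \eqref{eq.obstruction} is a Gysin sequence. The first obstruction occurs in degree $n$, and \emph{the Kac sequence fails} whenever $A^G\neq0$.

For $n=1$, the failure is seen in the group of compatible pairs of $2$-cocycles. By \eqref{eq.cone}, we have $H^2(\kac,\T)\cong H^3(\Gamma,\T)$, and \eqref{eq.obstruction} gives
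$$0\to\Z\to H^2(\kac,\T)\to\T\to0\;.$$
A Kac sequence would force this group to be $\Z$. The images of $G_1$ and $G_2$ in $\operatorname{PSL}_2(\R)$ do form a matched pair, for which the group is indeed $\Z$, see \cite[Section 8]{BSV}.

\subsection{Adeles, finite groups and amalgams}

Let $\cA$ be the ring of adeles of $\mathbb Q$ and $G=\cA^\star\ltimes\cA$ its affine group. Let $G_1,G_2$ be the stabilizers of $0$ and $-1$. Then $X\cong Y\cong\cA$, and the cosets $a$ and $b$ meet if and only if $b-a\in\cA^\star$. Since $\prod_p(1-1/p)=0$, the set $G_1G_2$ is \emph{null}. This is the reason why \cite{BSV2} works with a sparse set of primes.

Nevertheless, $N$ is a simplex. Let $a_1,\ldots,a_m\in\cA$. All but finitely many primes $p$ satisfy $p>m$ and $(a_i)_p\in\Z_p$ for all $i$. At these primes, choose $b_p\in\Z_p$ not congruent modulo $p$ to any $(a_i)_p$. At the remaining places, choose $b_p$ different from all $(a_i)_p$. Then all $b-a_i$ are invertible. So, the Kac sequence holds for this pair.

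Let $m\geq3$. Let $G$ be the symmetric group on $m$ points, or the affine group of a field with $m$ elements, and let $G_1,G_2$ be the stabilizers of two distinct points. Then $G_1G_2$ has measure exactly $1-1/m$. The complex $N$ is the boundary of a simplex with $m$ vertices, so that $\Ht_{m-2}(N)=\Z$. By Corollary \ref{cor.exactrange}, the bound $1-1/m$ in Corollary \ref{cor.simplex} is sharp.

Finally, let $G=G_1*_{G_0}G_2$ be an amalgam over a common open subgroup that is proper in both factors. The set $U_b$ consists of the neighbors of $b$ in the Bass--Serre tree. So, $N$ arises from the tree by replacing the star of every $b\in Y$ by a simplex. It is contractible without being a simplex. Here the Kac sequence holds by Theorem \ref{thm.main}, although the hypothesis of Corollary \ref{cor.simplex} fails already for $m=2$.

\end{document}
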